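\documentclass[12pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fancybox}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Diameter and Distances in Weighted Intersection Graphs of Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the unit disk graph of $n$ given points in the plane, with each edge weighted by its Euclidean length. Distances from one source can be computed in near-linear time, and hence the diameter in near-quadratic time. We show that, unlike for planar graphs and for unweighted unit disk graphs, no truly subquadratic algorithm for the diameter exists unless the Orthogonal Vectors Hypothesis fails. In fact, weighted unit disk graphs are universal: the distances across any layered graph can be encoded by a point set of linear size. The lower bound holds for points in a disk of constant radius. It also holds for lattice points, even when a small constant additive error is allowed. For a larger constant additive error, we compute all eccentricities in truly subquadratic expected time.
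\end{abstract}

\section{Introduction}

A set $P$ of $n$ points in the plane determines the unit disk graph $G(P)$, in which two points $p,q\in P$ are adjacent if $\|p-q\|\le 1$. Unless we say otherwise, the graph is \emph{weighted}: the edge $pq$ has length $\|p-q\|$, and $d(p,q)$ denotes the resulting shortest path distance. The \emph{eccentricity} of $p$ is $\ecc(p)=\max_q d(p,q)$. The largest eccentricity is the \emph{diameter}, the smallest is the \emph{radius}, and the sum of the distances over all unordered pairs is the \emph{Wiener index}. The input is always the point set. We want to know whether the geometry, which helps so much with distances from one source, gives any further help with problems about all pairs.

Cabello and Jej\v{c}i\v{c}~\cite{cj} computed a shortest path tree in $G(P)$ in $\OO(n^{1+\varepsilon})$ time, and in $\OO(n\log n)$ time in the unweighted case. The weighted bound was lowered to $\OO(n\log^2 n)$ by Wang and Xue~\cite{wx}, and slightly further by Brewer and Wang~\cite{bw}. One run from each source gives the diameter, the radius and the Wiener index in $\OO(n^2\log^2 n)$ time.

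There were good reasons to expect a \emph{truly subquadratic} algorithm, that is, one with running time $\OO(n^{2-\gamma})$ for a constant $\gamma>0$. Cabello~\cite{cabello} found one for planar graphs with arbitrary edge lengths, and Zheng and Prigan~\cite{zp} have brought the exponent for the diameter down to $3/2$. Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng~\cite{ccgklz} compute the diameter of an unweighted unit disk graph in $n^{2-1/18+o(1)}$ expected time. For weighted unit disk graphs, Gao and Zhang~\cite{gz} and Chan and Skrepetos~\cite{cs} obtain $(1+\varepsilon)$-approximations, the latter in near-linear time for fixed $\varepsilon$. To our knowledge, neither a truly subquadratic algorithm nor a quadratic lower bound was known, be it for the exact value or for a constant additive error. Bringmann, Kisfaludi-Bak, K\"unnemann, Nusser and Parsaeian~\cite{bkknp} left open whether the Euclidean weights affect the complexity of the diameter at all.

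We show that they do, because weighted unit disk graphs can simulate arbitrary layered graphs. Given a layered graph with $\nu$ vertices, $m$ edges and integer weights, we construct at most $2\nu+3m$ points whose unit disk graph encodes all distances from the first layer to the last (Theorem~\ref{thm:universal}). The number of crossings needed to draw the graph plays no role. It follows that, under the standard hypotheses recalled below, the diameter, the radius and the Wiener index require $n^{2-o(1)}$ time, even for points in a disk of radius $10$ (Theorem~\ref{thm:hard}). Thus running a single-source algorithm $n$ times is essentially optimal. We also get an unconditional lower bound for distance oracles.

This construction uses dense clusters and small perturbations, but the hardness of the diameter depends on neither. A second construction shows that approximating it with additive error $1/50$ requires $n^{2-o(1)}$ time, even if all coordinates are multiples of $1/20$ and $G(P)$ has maximum degree $4$ (Theorem~\ref{thm:lattice}). This is best possible up to the value of the constant: we compute all eccentricities with additive error $163$ in $\OO(n^{2-1/500}\log^2 n)$ expected time, for every point set (Theorem~\ref{thm:additive}). We have not tried to optimize these numbers.

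The reduction from Orthogonal Vectors to the diameter of sparse graphs goes back to Roditty and Vassilevska Williams~\cite{rvw}, and its analogue for the radius to Abboud, Vassilevska Williams and Wang~\cite{avw}. Bringmann et al.~\cite{bkknp} gave geometric versions for several unweighted classes, including unit balls in space and unit segments in the plane. Our algorithm follows the approach through VC-dimension of~\cite{lp,dhv,cgl,ccgklz}. That approach does not apply directly, since we will see that the balls of $G(P)$ have unbounded VC-dimension, whereas in the unweighted case the dimension is at most $4$~\cite{cgl}. We use shattering with a margin instead.

\paragraph{Hypotheses} Let $A$ and $B$ be lists of $N$ vectors from $\{0,1\}^k$. The \emph{Orthogonal Vectors} problem (OV) asks whether $a\cdot b=0$ for some $a\in A$ and $b\in B$. The \emph{Hitting Set} problem (HS) asks whether some $a\in A$ has $a\cdot b\ne0$ for all $b\in B$. The OV and HS Hypotheses state that the respective problem cannot be solved in $N^{2-\gamma}k^{\OO(1)}$ time for any $\gamma>0$. The first follows from the Strong Exponential Time Hypothesis~\cite{williams}, and the second is a weak form of a conjecture from~\cite{avw}. We do not use the 3SUM and APSP hypotheses, which were recently refuted~\cite{avw26}. Our reductions from OV and HS are deterministic and use integers with $\OO(\log n)$ bits. They tolerate an additive error, so the difficulty of comparing sums of square roots is irrelevant. Our algorithm works in the usual real RAM.

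\paragraph{Organization} Section~\ref{sec:layered} contains the simulation of layered graphs, Section~\ref{sec:lattice} the lower bound for lattice points, and Section~\ref{sec:additive} the algorithm. Some open questions close the paper.

\section{Exact distances}
\label{sec:layered}

A \emph{layered graph} $H$ has a vertex set partitioned into $V_0,\dots,V_h$, with $h\ge1$, and each edge is directed from some $V_{g-1}$ to $V_g$. We assume that there is at least one edge between any two consecutive layers; this can be ensured by adding a separate path. We write $d_H$ for the directed distance, which may be infinite.

Our points will form tiny clusters around $(0,0),(1,0),(2,0),\dots$, each of them much narrower than it is tall. The horizontal displacements decide which edges between consecutive clusters exist, and their contributions to the length of a path telescope. The vertical displacements decide what an edge costs. Each edge of $H$ is represented by three points in consecutive clusters. A path that tries to change to an edge of $H$ with a larger index is stopped by the unit threshold, while a change to a smaller index is too expensive. We first isolate the geometry in a combinatorial model.

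\subsection{Ladders}

A \emph{ladder} is a sequence of disjoint nonempty finite sets $L_0,\dots,L_T$, with $T\ge1$. Each element $p$ has an integer \emph{key} $\kappa(p)$ and a real \emph{height} $y(p)$. Each element of $L_0\cup L_T$ also has an integer \emph{toll} $\sigma(p)$. A \emph{walk} is a sequence $p_0,\dots,p_T$ with $p_t\in L_t$ and $\kappa(p_0)\ge\dots\ge\kappa(p_T)$. Its cost is
\[
  \sigma(p_0)+\sigma(p_T)+\sum_{t=1}^T\bigl(y(p_t)-y(p_{t-1})\bigr)^2 .
\]
We require that all elements of $L_0$ have the same key $\kappa_0$, that all elements of $L_T$ have the same key $\kappa_T$, and that each $p\in L_0$ is joined by a walk to each $q\in L_T$. Let $\cost(p,q)$ be the least cost of such a walk.

\begin{lemma}\label{le:ladder}
Let $U\ge100$ be an integer bounding the number of elements of a ladder and the absolute values of its keys, heights and tolls, and let $\delta=U^{-24}$. The elements can be placed at distinct points, with rational coordinates of $\OO(\log U)$ bits, so that $L_t$ lies within distance $U^{-10}$ of $(t,0)$ and
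\[
  \bigl|\,d(p,q)-\Lambda_0-\tfrac{\delta}{2}\cost(p,q)\,\bigr|\le \delta/U^2
  \qquad\text{for all }p\in L_0,\ q\in L_T,
\]
where $\Lambda_0=T+\frac{\delta}{2}U^3(2\kappa_T-2\kappa_0-T)$.
\end{lemma}

\begin{proof}
Give the elements distinct indices $\iota(p)\in\{0,\dots,U-1\}$ and set
\[
  Y(p)=U^{-5}\lfloor U^5y(p)\rfloor+U^{-6}\iota(p).
\]
These are distinct multiples of $U^{-6}$, and $|Y(p)-y(p)|\le U^{-5}$. Replacing $y$ by $Y$ changes a squared height difference by at most $10U^{-4}$. As $T<U$, it changes the cost of a walk by at most $10U^{-3}$.

Let $o(p)$ be $-\sigma(p)$ on $L_0$, $\sigma(p)$ on $L_T$, and $0$ elsewhere. We place $p\in L_t$ at
\[
  \Bigl(t+\tfrac{\delta}{2}X(p),\ \sqrt{\delta}\,Y(p)\Bigr),
  \qquad\text{where } X(p)=U^3\bigl(2\kappa(p)-t\bigr)+o(p).
\]
Since $|X(p)|\le4U^4$ and $\sqrt\delta=U^{-12}$, this point is within $U^{-10}$ of $(t,0)$. In particular, an edge can only join points in the same layer or in consecutive layers.

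Take $p\in L_{t-1}$ and $q\in L_t$, and put $\xi=X(q)-X(p)$ and $\eta=Y(q)-Y(p)$. Then $|\xi|\le8U^4$, $\eta^2\le5U^2$, and
\[
  \|p-q\|^2=1+z,\qquad z=\delta\bigl(\xi+\eta^2+\delta\xi^2/4\bigr),\qquad 0\le\delta\xi^2/4<1 .
\]
If $\kappa(q)\le\kappa(p)$, then $\xi\le-U^3+2U$ and $z<0$. Otherwise $\xi\ge U^3-2U$ and $z>0$. So $pq$ is an edge exactly when $\kappa(q)\le\kappa(p)$, and the paths with $T$ edges from $L_0$ to $L_T$ are exactly the walks. They have length at most $T$.

Any other path from $L_0$ to $L_T$ has $T$ edges between consecutive layers, each of length at least $1-4U^4\delta$, and at least one further edge. Every edge has length at least $\sqrt\delta\,U^{-6}=U^{-18}$. Such a path has length at least $T-4U^{-19}+U^{-18}>T$, so it is not shortest.

It remains to estimate the length of a walk. We have $|z|\le9U^4\delta$ and $|\sqrt{1+z}-1-z/2|\le z^2/2$. Therefore
\[
  \bigl|\,\|p-q\|-1-\tfrac\delta2(\xi+\eta^2)\,\bigr|\le50U^8\delta^2=50U^{-16}\delta .
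\]
Along a walk $p_0,\dots,p_T$ the terms $\xi$ add up to $U^3(2\kappa_T-2\kappa_0-T)+\sigma(p_0)+\sigma(p_T)$. Hence its length is $\Lambda_0$ plus $\delta/2$ times its cost, with an error of at most $(50U^{-15}+5U^{-3})\delta\le\delta/U^2$.
\end{proof}

\subsection{Construction}

Let $H$ be a layered graph with $\nu$ vertices, $m$ edges, and weights in $\{0,\dots,K\}$, where $K\ge1$. Identify the vertices with $1,\dots,\nu$ so that later layers get \emph{smaller} numbers. Number the edges $1,\dots,m$ in nondecreasing order of their tails. Edge $i$ goes from $u_i$ to $v_i$ and has weight $w_i$. Put $S=3Km$.

We build a ladder with $T=4h+1$. Its first layer has an element $s_u$ for each $u\in V_0$, and its second layer is $V_0$. Then, for $g=1,\dots,h$, there follow the four layers $\{a_i\}$, $\{c_i\}$, $\{b_i\}$ and $V_g$, in this order, where $i$ ranges over the edges from $V_{g-1}$ to $V_g$. The keys and heights are as follows.
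\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
\text{element}&\text{key}&\text{height}\\ \hline
s_u&m&Su\\
\text{vertex }u&|\{i: u_i\le u\}|&2Su\\
a_i&i&\alpha_i=Su_i-\sqrt{2S^2(\nu^2-u_i^2)+Ki}\\
c_i&i&0\\
b_i&i&\beta_i=Sv_i+\sqrt{K(m-i)+w_i}
\end{array}
\]
The tolls are $\sigma(s_u)=S^2u^2$ and $\sigma(v)=-2S^2v^2$ for $v\in V_h$.

All vertices of $V_h$ have key $0$. The keys allow every step from the first layer to the second, and every step from an element $b_k$ to the next layer. Thus the part of a walk from $V_{g-1}$ to $V_g$ is any sequence
\begin{equation}\label{eq:stage}
  u,\ a_i,\ c_j,\ b_k,\ v\qquad\text{with } u\ge u_i \text{ and } i\ge j\ge k .
\end{equation}
By passing through the largest vertex of each of $V_0,\dots,V_{h-1}$, we can join any $s_u$ to any $v\in V_h$. So we have a ladder. Call the sequence~\eqref{eq:stage} \emph{faithful} if $i=j=k$, $u=u_i$ and $v=v_i$, that is, if it follows an edge of $H$.

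\begin{lemma}\label{le:simulate}
Let $\Gamma=2S^2\nu^2+Km$. For all $u\in V_0$ and $v\in V_h$,
\[
  \min\bigl\{\tfrac12\cost(s_u,v)-h\Gamma,\ K\bigr\}=\min\{d_H(u,v),\ K\}.
\]
\end{lemma}

\begin{proof}
Put $\psi(x)=2S^2x^2$. We split the cost of a walk into $h+1$ terms, in which the values of $\psi$ telescope and leave the toll of the last element. If the walk starts with $s_u,u'$, the first term is
\[
  \sigma(s_u)+(2Su'-Su)^2-\psi(u')=2S^2(u-u')^2 .
\]
This is $0$ if $u'=u$ and at least $2K$ otherwise. Each part~\eqref{eq:stage} contributes
\[
  \psi(u)+(2Su-\alpha_i)^2+\alpha_i^2+\beta_k^2+(2Sv-\beta_k)^2-\psi(v)=2(F+F'),
\]
where
\[
  F=2S^2u^2+(Su-\alpha_i)^2,\qquad F'=(\beta_k-Sv)^2 .
\]
If $u=u_i$, then $F=2S^2\nu^2+Ki$. If $u>u_i$, both summands of $F$ are larger, and the first is larger by at least $2S^2\ge K$.

Let $\rho=\beta_k-Sv_k$. Then $\rho^2=K(m-k)+w_k\le Km$, so $0\le\rho\le S/3$. If $v=v_k$, then $F'=\rho^2$. Otherwise $F'\ge(S-\rho)^2\ge\rho^2+S^2/3\ge\rho^2+K$.

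Altogether $F+F'\ge\Gamma+w_k+K(i-k)$, with a further $K$ if $u\ne u_i$ or $v\ne v_k$. Since $i\ge j\ge k$, we get $F+F'=\Gamma+w_k$ for a faithful part and $F+F'\ge\Gamma+K$ for any other part.

The walks from $s_u$ to $v$ that start with $s_u,u$ and have only faithful parts correspond to the paths from $u$ to $v$ in $H$. For them, half the cost is $h\Gamma$ plus the weight of the path. For all other walks, half the cost is at least $h\Gamma+K$.
\end{proof}

\begin{thm}\label{thm:universal}
Let $H$ be a layered graph with layers $V_0,\dots,V_h$, with $\nu$ vertices and $m$ edges, and with weights in $\{0,\dots,K\}$, where $K\ge1$. Let $T=4h+1$. In $(\nu+m)\polylog(\nu mK)$ time we can compute numbers $\Lambda$ and $\delta>0$ and a set $P=P_0\cup\dots\cup P_T$ of at most $2\nu+3m$ points with the following properties.
\begin{itemize}
\item[(i)] The coordinates, $\Lambda$ and $\delta$ are rationals of $\OO(\log(\nu mK))$ bits. The graph $G(P)$ is connected, and $P_t$ lies within distance $1/(100T)$ of $(t,0)$.
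\item[(ii)] We have $P_0=\{s_u\mid u\in V_0\}$ and $P_T=\{t_v\mid v\in V_h\}$, and for all $u\in V_0$, $v\in V_h$,
\[
  \left|\,\min\Bigl\{\frac{d(s_u,t_v)-\Lambda}{\delta},\,K\Bigr\}-\min\{d_H(u,v),\,K\}\,\right|\le\frac1{100\nu^2}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Apply Lemma~\ref{le:ladder} to the ladder above with $U=100S^2\nu^2$, put $\Lambda=\Lambda_0+\delta h\Gamma$, and use Lemma~\ref{le:simulate}. The graph is connected because each $P_t$ is a clique and a walk exists. Each point is obtained with $\OO(1)$ arithmetic operations and integer square roots on numbers of $\OO(\log U)$ bits.
\end{proof}

We are free to choose $K$ larger than all finite distances in $H$, so the truncation loses nothing. The theorem also applies to an arbitrary directed graph with $\nu$ vertices, $m$ edges and nonnegative integer weights. Take $h+1$ copies of the vertex set, repeat the edges between consecutive copies, and join consecutive copies of each vertex with weight $0$. Then $\OO(h(\nu+m))$ points encode, for all pairs, the least weight of a path with at most $h$ edges.

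\subsection{Consequences}

We write $W(Q)$ for the Wiener index of $G(Q)$.

\begin{lemma}\label{le:extract}
Let $P$ be as in Theorem~\ref{thm:universal}, and let $P^+=P\cup\{(\frac12-j,0)\mid j=1,\dots,T\}$. The diameter of $G(P)$ is $\max_{u,v}d(s_u,t_v)$, the radius of $G(P^+)$ is $\min_u\max_v d(s_u,t_v)$, and
\[
  \sum_{u,v}d(s_u,t_v)=W(P)-W(P\setminus P_0)-W(P\setminus P_T)+W(P\setminus(P_0\cup P_T)).
\]
\end{lemma}

\begin{proof}
Consecutive clusters are joined by some edge, and a move inside a cluster costs at most $1/(50T)$. So the distance between a point of $P_t$ and a point of $P_{t'}$ differs from $|t-t'|$ by at most $1/10$. This proves the first claim.

A path between two points of a clique is never shorter than the edge joining them. The points of $P^+\setminus P$ are attached only to the clique $P_0$, so they do not change the distances within $P$. They are at distance less than $T-0.4$ from $s_u$, and thus the eccentricity of $s_u$ in $G(P^+)$ is $\max_v d(s_u,t_v)\le T+0.1$. Every point outside $P_0$ is at Euclidean distance at least $T+0.4$ from $P_T$ or from $(\frac12-T,0)$. This proves the second claim.

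Similarly, $P_0$ and $P_T$ are attached only to the cliques $P_1$ and $P_{T-1}$, respectively, so deleting them preserves all remaining distances. The last claim follows by inclusion--exclusion.
\end{proof}

\begin{thm}\label{thm:hard}
There is a constant $c$ with the following property. Under the OV Hypothesis, neither the diameter nor the Wiener index of $G(P)$ can be computed with additive error $n^{-c}$ in $\OO(n^{2-\gamma})$ time, for any $\gamma>0$. Under the HS Hypothesis, the same holds for the radius. This is so even if $P$ lies in a disk of radius $10$ and has rational coordinates of $\OO(\log n)$ bits.
\end{thm}

\begin{proof}
Given $A$ and $B$, let $V_0=A$, $V_1=\{1,\dots,k,*\}$ and $V_2=B$. Add an edge $a\to i$ of weight $0$ whenever $a[i]=1$, and an edge $i\to b$ of weight $0$ whenever $b[i]=1$. Add all edges $a\to*$ with weight $1$ and all edges $*\to b$ with weight $0$. Then $d_H(a,b)$ is $1$ if $a\cdot b=0$, and $0$ otherwise.

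Theorem~\ref{thm:universal} with $K=2$ gives $n=\OO(Nk)$ points, $T=9$ and $\delta\ge n^{-\OO(1)}$. Each value $(d(s_a,t_b)-\Lambda)/\delta$ is within $1/(100N^2)$ of $d_H(a,b)$. Suppose that we know the quantities in Lemma~\ref{le:extract} with error $\delta/20$. By rounding, the diameter yields $\max_{a,b}d_H(a,b)$ and the four Wiener indices yield $\sum_{a,b}d_H(a,b)$. Either value solves OV. The radius yields $\min_a\max_b d_H(a,b)$, which solves HS.
\end{proof}

We note two unconditional consequences. First, use the graph of the last proof with $A=\{0,1\}^k$ and with the $k$ unit vectors as $B$. The balls of radius $\Lambda+\delta/2$ around the points $s_a$ cut out all subsets of the $k$ points $t_b$, while $n=\OO(k2^k)$. So the balls of a weighted unit disk graph can have VC-dimension $\Omega(\log n)$.

Second, with zero weights and $K=1$, a vertex $v$ is reachable from $u$ exactly when $d(s_u,t_v)<\Lambda+\delta/2$. P\u{a}tra\c{s}cu~\cite{patrascu} proved that a data structure with $\mathcal S$ cells of $w$ bits needs $\Omega(\log n/\log(\mathcal Sw/n))$ probes to answer source--sink reachability queries in subgraphs of a butterfly of size $n$. Butterflies are layered. Hence, for $w=\Omega(\log n)$ and $\mathcal S\ge n$, the same bound holds for exact distance oracles in weighted unit disk graphs with coordinates of $\OO(\log n)$ bits.

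\section{Small additive error}
\label{sec:lattice}

In this section we prove the lower bound for lattice points. To have integer coordinates, we join two points when their distance is at most $20$, and we scale by $1/20$ at the end.

In a plane graph, two crossing paths can exchange their continuations without increasing their total length. In a weighted unit disk graph they can also exchange them, but we will arrange that each of the two turns costs a constant. With such crossings, we can lay one tree for each coordinate of the OV instance over the same region.

\subsection{Networks with crossings}

A \emph{network} is a finite directed graph whose nodes are points of $\ZZ^2$ and whose arcs have the form $(x,y)\to(x+1,y)$ or $(x,y)\to(x,y+1)$. The \emph{level} of $(x,y)$ is $x+y$. Some nodes with four incident arcs are declared to be \emph{crossings}, and all other nodes are \emph{junctions}. A \emph{route} is a directed path that does not turn at any crossing.

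We convert a network into a point set in three steps.
\begin{enumerate}
\item Scale it by $150$ and put points on each arc at distances $0,15,30,\dots,150$ from its tail.
\item At each crossing, taken as the origin, delete the point $(0,0)$. Replace $(15,0)$, $(30,0)$, $(0,-15)$, $(0,-30)$ by $(5,0)$, $(25,0)$, $(0,-5)$, $(0,-25)$. The four points nearest to the crossing are now
\[
  p_W=(-15,0),\quad p_E=(5,0),\quad p_S=(0,-5),\quad p_N=(0,15).
\]
\item For a horizontal arc let $\lambda=1$. For a vertical arc start with $\lambda=1$, add $1$ if its head is a crossing, and subtract $1$ if its tail is a crossing. Of the two points at distances $60$ and $90$ from the tail, move the first $\lambda$ sideways by $8$.
\end{enumerate}
The \emph{wire edges} join consecutive points of an arc and are directed like the arc. At each crossing, $p_W\to p_E$ and $p_S\to p_N$ are also wire edges. All wire edges have length $15$, $17$ or $20$. Directed paths of wire edges between junctions correspond exactly to routes.

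\begin{lemma}\label{le:potential}
The resulting graph has maximum degree at most $4$. There is a function $\varphi$ on the points, equal to $154$ times the level at each junction, with the following property. If a directed path of wire edges leads from $p$ to $q$, then $d(p,q)=\varphi(q)-\varphi(p)$. Otherwise $d(p,q)\ge\varphi(q)-\varphi(p)+1$.
\end{lemma}

\begin{proof}
At a crossing, let $\Phi$ be $154$ times its level, and set
\[
  \varphi(p_W)=\Phi-15,\quad\varphi(p_E)=\Phi+5,\quad\varphi(p_S)=\Phi-1,\quad\varphi(p_N)=\Phi+19 .
\]
Thus the horizontal wire passes the centre of the crossing with value $\Phi$, and the vertical wire with value $\Phi+4$. Each point moved in step~3 turns two edges of length $15$ into two of length $17$, so an arc has length $150+4\lambda$ from centre to centre. By the choice of $\lambda$, we can extend $\varphi$ so that it increases along each wire edge by exactly the length of that edge.

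We now list the other edges. Points on arcs without a common node are at distance at least $134$. Nonconsecutive points along one line of the grid are at distance at least $30$. Consider points on two perpendicular arcs with a common node, neither of them at the node. If one of them is at least $25$ away from the node, they are at least $25$ apart. If both are $15$ away, they are $15\sqrt2>20$ apart. This leaves three edges at each crossing. The edges $p_Wp_S$ and $p_Ep_N$ have length $\sqrt{250}>15$, and $\varphi$ differs by $14$ at their ends. The edge $p_Sp_E$ has length $\sqrt{50}>7$, and $\varphi$ differs by $6$ at its ends. The bound on the degree follows from this list.

Hence, for a step from $p$ to $q$, the quantity $\|p-q\|-(\varphi(q)-\varphi(p))$ is $0$ if the step follows a wire edge forwards, and at least $1$ otherwise. Summing along a path completes the proof.
\end{proof}

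\subsection{Construction}

Let $a_0,\dots,a_{N-1}$ and $b_0,\dots,b_{N-1}$ be an instance of OV. By repeating vectors we may assume that $N\ge2$ is a power of two. By adding coordinates we may assume that one coordinate is $1$ in all of $A$ and $0$ in all of $B$, that another has the opposite property, and that the dimension $k$ exceeds a sufficiently large absolute constant. Put $D=k+1$ and $C=D(N-1)$.

We first draw a binary tree $\mathcal T$. A dyadic interval $\{j,\dots,j'\}\subseteq\{0,\dots,N-1\}$ is represented by the point $(j',-j)$. If $j<j'$, this point is joined to the points of the two halves of the interval by a horizontal and a vertical segment. The subtree of the interval lies in the triangle $x\le j'$, $y\le-j$, $x+y\ge0$, and by induction the drawing has no self-intersections. The leaves are at level $0$, the root is the only point at level $N-1$, and the total length is $N\log_2N$. To each leaf $(j,-j)$ we attach a vertical \emph{stub} going down to $(j,-j-1)$.

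For $i=1,\dots,k$, \emph{lane} $i$ is the tree $D\cdot\mathcal T+(i,-i)$. Its vertical segments have $x\equiv i$ and its horizontal segments have $y\equiv-i$ modulo $D$. Therefore two lanes can meet only where a horizontal and a vertical segment properly cross. We declare all these points to be crossings.

For $j=0,\dots,N-1$, \emph{row} $j$ is the segment of the line $y=-D(j+1)$ from level $-D^2$ to level $0$. Its left end is \emph{source} $j$. At these levels the lanes consist only of stubs. Row $j$ meets lane $i$ exactly once, at the point $(Dj+i,-D(j+1))$, which is interior to the row and to stub $j$. This point is a junction if $a_j[i]=1$, and a crossing otherwise.

Finally, we make the same construction for $B$ and reflect it in the line $x+y=C$. The reflection fixes the root $r_i=(C+i,-i)$ of each lane, and the two halves meet only in these roots. From now on, lane $i$ includes both its halves. The reflected sources are called \emph{sinks}. Subdividing all segments into unit arcs, directed towards increasing level, gives a network with $\OO(k^2N\log N)$ arcs. Let $P$ be its point set. The difference of $\varphi$ between any sink and any source is
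\[
  Z=308\,(C+D^2).
\]

\begin{lemma}\label{le:gap}
If there is an orthogonal pair, the diameter is at least $Z+1$. Otherwise it is at most $Z$.
\end{lemma}

\begin{proof}
A route from source $j$ can leave its row only into a lane $i$ with $a_j[i]=1$. It can leave that lane only into a reflected row $j'$ with $b_{j'}[i]=1$. From there it can continue to sink $j'$ or turn into the dead end of a stub. All these choices are available, so a route from source $j$ to sink $j'$ exists exactly when $a_j\cdot b_{j'}\neq0$. The first claim now follows from Lemma~\ref{le:potential}.

Suppose that there is no orthogonal pair. Call a point \emph{outer} if it lies on the part of a row between levels $-D^2$ and $-D$, or on the corresponding part of a reflected row, and \emph{inner} otherwise. Two outer points in different halves lie on a common route from a source to a sink, so their distance is at most $Z$. For two outer points in the same half, take the coordinate $i$ that is $1$ in all vectors of that half. Both points are within distance $Z/2$ of $r_i$.

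Next let $p$ and $q$ be points on lanes. For any such point $p$ put $e(p)=154C-|\varphi(p)-154C|$. By Lemma~\ref{le:potential}, its distance to the root of its own lane is $154C-e(p)$. We may assume that $e(p)\le e(q)$; let $i$ be the lane of $q$. Walk from $p$ away from its root to a stub, which costs $e(p)+\OO(D)$. Use the row of that stub to change to lane $i$. This costs $\OO(D)$, because a turn at a crossing is possible at constant cost. Then walk to $r_i$ and on to $q$. The total length is at most
\[
  e(p)+154C+\bigl(154C-e(q)\bigr)+\OO(D)\le308C+\OO(D).
\]
Each inner point is within distance $\OO(D)$ of a lane, and each outer point is within $154D^2+\OO(D)$. So a pair containing an inner point has distance at most $308C+154D^2+\OO(D)$. This is less than $Z$, since $D$ is sufficiently large.
\end{proof}

\begin{thm}\label{thm:lattice}
Under the OV Hypothesis, the diameter of $G(P)$ cannot be computed with additive error $1/50$ in $\OO(n^{2-\gamma})$ time, for any $\gamma>0$. This is so even if $P\subset\frac1{20}\ZZ^2$ and $G(P)$ has maximum degree $4$.
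\end{thm}

\begin{proof}
The point set has size $n=\OO(k^2N\log N)$ and can be built in $\OO(n\log n)$ time. After scaling by $1/20$, the two cases of Lemma~\ref{le:gap} differ by at least $1/20>2/50$.
\end{proof}

\section{Constant additive error}
\label{sec:additive}

We return to the threshold $1$ and to arbitrary point sets. The crossings of Section~\ref{sec:lattice} can charge a constant for a turn, but no crossing can charge more than a constant. We use this to show that the distances to a small set of points follow only polynomially many patterns, up to a constant error. The algorithm groups the points by their patterns on a random sample, and for most of the computation it lets one point stand for its whole group.

\subsection{Shattering with a margin}

The first lemma adapts the argument used for balls in planar graphs~\cite{cev} and in unweighted unit disk graphs~\cite{cgl}.

\begin{lemma}\label{le:k5}
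There are no points $b_1,\dots,b_5\in P$, reals $r_1,\dots,r_5$ and points $u_{ij}\in P$, one for each pair $\{i,j\}\subset\{1,\dots,5\}$, such that
\[
  d(u_{ij},b_k)<r_k\ \text{ for }k\in\{i,j\},\qquad d(u_{ij},b_k)\ge r_k+1\ \text{ for }k\notin\{i,j\}.
\]
\end{lemma}

\begin{proof}
Suppose that they exist. Map the edge $ij$ of $K_5$ to the polygonal curve formed by shortest paths from $b_i$ to $u_{ij}$ and from $u_{ij}$ to $b_j$. By the van Kampen--Flores theorem~\cite{matousek}, every continuous map from $K_5$ to the plane sends some two disjoint edges to intersecting curves. So there are distinct $i,j,k,l$ such that the path from $u_{ij}$ to $b_i$ meets the path from $u_{kl}$ to $b_k$. The two paths have vertices $p$ and $q$, respectively, within distance $1/2$ of a common point, and thus $d(p,q)\le1$. Exchanging the paths at $p$ and $q$ gives
\[
  d(u_{ij},b_k)+d(u_{kl},b_i)\le d(u_{ij},b_i)+d(u_{kl},b_k)+2<r_i+r_k+2,
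\]
a contradiction.
\end{proof}

Let $\mathcal F$ be a finite family of functions from a nonempty finite set $X$ to $\ZZ$. A \emph{test} is a pair $(x,\theta)\in X\times\ZZ$. For an integer $\mu\ge1$, the family \emph{$\mu$-shatters} the tests $(x_1,\theta_1),\dots,(x_k,\theta_k)$ if for each $\tau\in\{-1,1\}^k$ some $f\in\mathcal F$ satisfies $\tau_i(f(x_i)-\theta_i)\ge\mu$ for all $i$. An \emph{inequality} is a condition $f(x)\ge a$ or $f(x)\le a$ with $x\in X$ and $a\in\ZZ$.

We need a polynomial bound on the size of a well separated family that shatters no five tests. The classical bounds~\cite{abch,rv} are superpolynomial when the separation is constant; see also~\cite{ammsw} for recent, sharper results. We give a short proof of what we need by adding margins to the exchange argument that Chen, Cheng and Tang~\cite{cct} used for the teaching dimension.

\begin{lemma}\label{le:exchange}
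Let $k\ge1$, and suppose that $\mathcal F\neq\emptyset$ does not $\mu$-shatter any $k+1$ tests. There are $k2^k$ inequalities such that the subfamily satisfying all of them is nonempty and does not $3\mu$-shatter any $k$ tests.
\end{lemma}

\begin{proof}
A \emph{constraint} is a triple $(x,\theta,s)$, where $(x,\theta)$ is a test and $s\in\{-1,1\}$. For a list $Y$ of constraints, with repetitions allowed, let
\begin{align*}
  \core(Y)&=\{f\in\mathcal F\mid s(f(x)-\theta)\ge\mu\text{ for all }(x,\theta,s)\in Y\},\\
  \hull(Y)&=\{f\in\mathcal F\mid s(f(x)-\theta)>-\mu\text{ for all }(x,\theta,s)\in Y\}.
\end{align*}
Among the lists of $k2^k$ constraints with nonempty core, choose $Y$ with the smallest hull. We claim that $\core(Y)$ is the required subfamily.

Suppose that it $3\mu$-shatters $(x_1,\theta_1),\dots,(x_k,\theta_k)$. For $\tau\in\{-1,1\}^k$, let $Y_\tau$ consist of the $k$ constraints $(x_i,\theta_i+2\mu\tau_i,\tau_i)$. Its core is given by $\tau_i(f(x_i)-\theta_i)\ge3\mu$ for all $i$, and its hull by $\tau_i(f(x_i)-\theta_i)>\mu$ for all $i$. By assumption, $\core(Y)\cap\core(Y_\tau)\neq\emptyset$ for each $\tau$.

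Let $c=(x,\theta,s)$ be a constraint in $Y$. We claim that $\hull(Y_\tau)\subseteq\hull(c)$ for some $\tau$. Otherwise each $\hull(Y_\tau)$ contains a function with $s(f(x)-\theta)\le-\mu$. It also contains one with $s(f(x)-\theta)\ge\mu$, namely any member of $\core(Y)\cap\core(Y_\tau)$. Then $\mathcal F$ would $\mu$-shatter the $k$ tests together with $(x,\theta)$, which is excluded.

By the pigeonhole principle, a single $\tau$ works for $k$ entries of $Y$. Replace these entries by $Y_\tau$ to obtain a list $Y'$. Its core contains $\core(Y)\cap\core(Y_\tau)$, so it is nonempty. Moreover, $\hull(Y')\subseteq\hull(Y)$. The inclusion is strict, because the members of $\core(Y)\cap\core(Y_{-\tau})$ do not lie in $\hull(Y_\tau)$. This contradicts the choice of $Y$.
\end{proof}

\begin{lemma}\label{le:packing}
Let $\mathcal F$ be a family of functions $X\to\{0,\dots,M\}$ that does not $1$-shatter any five tests. If any two members differ by at least $162$ at some element of $X$, then $|\mathcal F|\le\bigl(2|X|(M+1)\bigr)^{98}$.
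\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:exchange} successively with $(k,\mu)=(4,1),(3,3),(2,9),(1,27)$. We get $64+24+8+2=98$ inequalities defining a nonempty subfamily that does not $81$-shatter a single test. By the separation, this subfamily has exactly one member. We may assume that the bounds in the inequalities lie in $\{0,\dots,M\}$.

Remove that member and repeat until $\mathcal F$ is empty. No list of inequalities occurs twice, because after its first use no remaining function satisfies it. Counting the possible lists gives the bound.
\end{proof}

\subsection{Algorithm}

We use as a subroutine the computation of all distances from one source in $\OO(n\log^2n)$ time~\cite{wx}. One call tells whether $G(P)$ is connected. If it is not, all eccentricities are infinite, so we assume that it is. After a translation all coordinates then have absolute value at most $n$, and the roundings below can be done by binary search. Put
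\[
  \ell=\max\{5,\lceil n^{1/500}\rceil\},\qquad\Delta=8\ell^2\ge200 .
\]

Partition the plane into half-open grid \emph{cells} of side $1/2$. The points in a cell form a clique. Let $Q\subseteq P$ contain one \emph{representative} from each nonempty cell. The eccentricities of a point and of its representative differ by at most $1$.

For $j\in\{0,\dots,\ell-1\}$, the lines $x\equiv j$ and $y\equiv j\pmod\ell$ partition the plane into half-open squares with $4\ell^2$ cells each. The points of $Q$ within distance $2$ of these lines are called \emph{portals}. A point is a portal for at most $10$ values of $j$, so we can fix $j$ such that there are at most $10n/\ell$ portals.

A \emph{piece} is the vertex set of a connected component of the subgraph induced by the points in one square. The pieces are found in $\OO(n\log n)$ total time from Euclidean minimum spanning trees of the squares. We write $\partial R$ for the set of portals in the piece $R$. Note that $|Q\cap R|=\OO(\ell^2)$ and $|\partial R|=\OO(\ell)$.

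For $u\in P$ and a portal $b$, define
\[
  f_u(b)=\max\bigl\{0,\ \lfloor d(u,b)-\ecc(b)+3\Delta\rfloor\bigr\}\in\{0,\dots,3\Delta\}.
\]
This records the distance only when $u$ is nearly farthest from $b$. We say that $u$ and $u'$ \emph{agree} at $b$ if $|f_u(b)-f_{u'}(b)|\le161$. The algorithm is given in Figure~\ref{fig:algorithm}.

\begin{figure}[htb]
\centering
\ovalbox{
\begin{minipage}{.92\hsize}
\medskip
$\textsc{Eccentricities}(P)$
\begin{enumerate}\itemsep1pt
\item Compute the eccentricity of one point. If it is at most $8\Delta$, compute $e[v]=\ecc(v)$ for each $v\in Q$ and go to line~7.
\item Compute the distances from each portal to all points, and all values $f_u(b)$.
\item Draw a sample $X$ of $\ell^3$ portals, independently and uniformly.
\item Process the points $u\in P$ one by one, starting with no \emph{centres}. If $u$ agrees with an existing centre at all portals of $X$, let $c(u)$ be such a centre. Otherwise make $u$ a centre and let $c(u)=u$.
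\item For each piece $R$, let $W_R$ consist of the centres and of the points $u$ that disagree with $c(u)$ at some portal of $\partial R$.
\item For each piece $R$ and each $v\in Q\cap R$, set
\[
  e[v]=\max_{u\in W_R\setminus R}\ \min_{b\in\partial R}\ \bigl(d(v,b)+d(b,u)\bigr).
\]
\item Return for each point the value $e[\cdot]$ of its representative.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{Algorithm to approximate all eccentricities.}
\label{fig:algorithm}
\end{figure}

\subsection{Correctness and Complexity}

\begin{lemma}\label{le:piece}
Any two points of a piece $R$ are at distance at most $\Delta$. If $v\in R$ and $u\in P\setminus R$, then $\partial R\neq\emptyset$ and
\[
  d(v,u)\le\min_{b\in\partial R}\bigl(d(v,b)+d(b,u)\bigr)\le d(v,u)+2 .
\]
\end{lemma}

\begin{proof}
A path inside $R$ with the fewest edges has at most two points in each cell, which proves the first claim. For the second, let $pq$ be the first edge leaving $R$ on a shortest path from $v$ to $u$. Then $q$ lies outside the square of $R$, so $p$ is within distance $1$ of its boundary. The representative $b$ of $p$ therefore belongs to $\partial R$, and $d(p,b)\le1$. Both bounds follow from the triangle inequality.
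\end{proof}

\begin{lemma}\label{le:correct}
For every choice of the sample, each value returned by \textsc{Eccentricities} differs from the true eccentricity by at most $163$.
\end{lemma}

\begin{proof}
It suffices to show that $\ecc(v)-162\le e[v]\le\ecc(v)+2$ for $v\in Q$. We may assume that line~2 is reached. Then the diameter exceeds $8\Delta$, so all eccentricities exceed $4\Delta$. The upper bound follows from Lemma~\ref{le:piece}.

For the lower bound, let $R$ be the piece of $v$, and let $u$ be a point farthest from $v$. For each $b\in\partial R$ we have $d(u,b)\ge\ecc(v)-\Delta\ge\ecc(b)-2\Delta$, and hence $f_u(b)\ge\Delta$. By line~5, some $u'\in\{u,c(u)\}$ belongs to $W_R$ and agrees with $u$ on all of $\partial R$. For each $b\in\partial R$ we then have $f_{u'}(b)\ge f_u(b)-161>0$. Neither value is affected by the truncation at $0$, so
\[
  d(u',b)>d(u,b)-162\qquad\text{and}\qquad d(u',b)>\ecc(b)-3\Delta>\Delta .
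\]
The second inequality shows that $u'\notin R$. The first then gives
\[
  e[v]\ge\min_{b\in\partial R}\bigl(d(v,b)+d(b,u)\bigr)-162\ge\ecc(v)-162 .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:time}
The algorithm \textsc{Eccentricities} takes $\OO(n^{2-1/500}\log^2n)$ expected time.
\end{lemma}

\begin{proof}
If the test in line~1 succeeds, then $P$ lies in a disk of radius $8\Delta$, and we make only $|Q|=\OO(\ell^4)$ single-source computations. Suppose that it fails. Lines 2 and~5 take $\OO((n^2/\ell)\log^2n)$ time. Here we use that each piece has a portal, so there are $\OO(n/\ell)$ pieces.

We next bound the number of centres. Suppose that the functions $f_u$ $1$-shatter five tests $(b_i,\theta_i)$. The functions are nonnegative, so $\theta_i\ge1$. Put $r_i=\ecc(b_i)-3\Delta+\theta_i$. Then $f_u(b_i)\le\theta_i-1$ implies $d(u,b_i)<r_i$, and $f_u(b_i)\ge\theta_i+1$ implies $d(u,b_i)\ge r_i+1$. The sign patterns with exactly two negative entries contradict Lemma~\ref{le:k5}. Thus Lemma~\ref{le:packing} applies to the functions of the centres, restricted to $X$. As $|X|\le\ell^3$ and $M=24\ell^2$, there are $\OO(\ell^{490})$ centres. Line~4 therefore takes $\OO(n\ell^{493})$ time.

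In line~6, each pair $(R,u)$ with $u\in W_R$ costs $\OO(|Q\cap R|\cdot|\partial R|)=\OO(\ell^3)$ time. The centres contribute $\OO(n\ell^{492})$ in total. To bound the rest, consider two points that disagree at more than a fraction $3\ln n/\ell^3$ of the portals. They agree on all of $X$ with probability at most $n^{-3}$. By a union bound over all pairs, with probability at least $1-1/n$ every $u$ disagrees with $c(u)$ at only $\OO(n\log n/\ell^4)$ portals. A portal belongs to a single piece, so in this event the remaining pairs $(R,u)$ cost $\OO((n^2/\ell)\log n)$ time. In any event they cost $\OO(n^2\ell^2)$, so the complementary event adds $\OO(n\ell^2)$ to the expectation.

The total is $\OO((n^2/\ell)\log^2n+n\ell^{493})$, which gives the claimed bound.
\end{proof}

\begin{thm}\label{thm:additive}
Let $P$ be a set of $n$ points in the plane. In $\OO(n^{2-1/500}\log^2n)$ expected time we can compute all eccentricities of the weighted graph $G(P)$, and hence its diameter and radius, with additive error at most $163$.
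\end{thm}

\begin{proof}
Lemma~\ref{le:correct} bounds the error of \textsc{Eccentricities}, and Lemma~\ref{le:time} bounds its running time.
\end{proof}

\section{Conclusions}

Weighted unit disk graphs admit near-linear algorithms for one source, but for exact problems about all pairs they are at least as hard as arbitrary sparse layered graphs. Under the OV Hypothesis, a constant additive error is both necessary and sufficient for computing their diameter in truly subquadratic time.

Cabello and Jej\v{c}i\v{c}~\cite{cj} asked for a compact representation of the distances for all values of the connection threshold. In the weighted case, Theorem~\ref{thm:universal} shows that already for one threshold such a representation has to handle every layered graph. We leave the following questions open.
\begin{itemize}
\item What is the smallest additive error with which the diameter can be computed in truly subquadratic time? Our results place it between $1/50$ and $163$.
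\item Can some constant additive error be achieved in near-linear time?
\item In the unweighted case, is there a data structure of truly subquadratic size that reports a distance in polylogarithmic time when the threshold is part of the query?
\end{itemize}

\end{document}
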